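\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CH{{\mathcal H}}
\newcommand\CP{{\mathcal P}}
\newcommand\CR{{\mathcal R}}
\newcommand\CS{{\mathcal S}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBF{{\mathbb F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Inductively free restrictions, revisited]
{Inductively free restrictions of reflection arrangements, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amend, Hoge and R\"ohrle determined which restrictions of complex reflection
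arrangements are inductively free. For the exceptional groups they relied on
computer-generated induction tables and on an exhaustive search. We prove their
theorem from the same earlier results, by short arguments that can be checked by
hand. The tables are replaced by a criterion for inductive freeness in dimension
three, and the search by constraints on the order in which hyperplanes can be
deleted.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $W$ is a finite complex reflection group on a complex vector space
$V$, and $\CA=\CA(W)$ is the set of its reflecting hyperplanes. Each flat
$X\in L(\CA)$ carries a restricted arrangement $\CA^X$. Amend, Hoge and R\"ohrle
\cite{AHR14} determined when $\CA^X$ is inductively free. Their proof uses two
machine computations: seven induction tables with $171$ steps in all, and a search
through more than $70{,}000$ subarrangements. Here we give a proof that needs
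neither.

The starting point, as in \cite{AHR14}, is an earlier theorem of Hoge and R\"ohrle
\cite[Thms.~1.1, 1.2]{HR15}. For Coxeter groups it is due to Barakat and Cuntz
\cite{BC12}.

\begin{theorem}
\label{thm:known}
Let $W$ be irreducible. If $W$ is $G(r,r,\ell)$ with $r,\ell\ge3$, or one of
$G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$, then $\CA(W)$ is not
inductively free. For every other $W$, all restrictions of $\CA(W)$, including
$\CA(W)$ itself, are inductively free.
\end{theorem}

The restrictions of $\CA(G(r,r,\ell))$ are the intermediate arrangements
$\CA^k_p(r)$ of Orlik and Solomon, which are recalled in Section~\ref{sec:akl}.
The classification \cite[Thm.~1.2]{AHR14} reads as follows.

\begin{theorem}
\label{thm:main}
Let $W$ be irreducible, $\CA=\CA(W)$, $X\in L(\CA)$ and $p=\dim X$. Then $\CA^X$ is
inductively free precisely in the following cases:
\begin{itemize}
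\item[(i)] $\CA$ is inductively free;
\item[(ii)] $W=G(r,r,\ell)$ and $\CA^X\cong\CA^k_p(r)$ with $p-2\le k\le p$;
\item[(iii)] $W\in\{G_{24},G_{27},G_{29},G_{31},G_{33},G_{34}\}$, $X\ne V$ and $p\le3$.
\end{itemize}
\end{theorem}

The companion result \cite[Thm.~1.3]{AHR14} follows in a few lines.

\begin{theorem}
\label{thm:hered}
Let $W$ be arbitrary and $X\in L(\CA)$. If $\CA^X$ is inductively free, then so is
every restriction of $\CA^X$.
\end{theorem}

The positive half of our proof rests on Proposition~\ref{prop:greedy}: a free
arrangement with exponents $1\le a\le b$ in $\BBC^3$ is inductively free as soon as
it contains an inductively free subarrangement with an exponent at least $a-1$. So
there is no need to find a complete induction table. The proposition is modelled
on the freeness criteria of Faenzi and Vall\`es \cite{FV14} and of Abe
\cite[\S1]{Abe14}. The threshold $a-1$ and the comparison of characteristic
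polynomials both occur in \cite{Abe14}; here they are used to obtain inductive
freeness.

For the negative half we follow the order in which hyperplanes are deleted. One
observation on the ten planes of $\CA^1_3(3)$ settles three of the four exceptional
cases together, and a short count settles the fourth. The use of localizations to
disprove inductive freeness, in particular of localizations of type $G(r,r,3)$,
comes from Hoge, R\"ohrle and Schauenburg \cite{HRS17}. M\"ucksch \cite{Mue17}
analysed deletion sequences to give a computer-free proof that $\CA(G_{31})$ is not
inductively free, and he also studied the recursive freeness of the exceptional
restrictions.

Besides general theory and the standard equations of the groups, we quote
Theorem~\ref{thm:known}, the Orlik--Solomon description of the orbits and
restrictions, and the freeness of these restrictions. All three predate
\cite{AHR14} and are used there too. Parts of them were obtained by computer, and
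we do not reprove them. No result of \cite{AHR14} is used.

Section~\ref{sec:recoll} fixes notation and contains the criterion in dimension
three. Section~\ref{sec:akl} deals with the intermediate arrangements, and
Section~\ref{sec:proofs} with Theorems~\ref{thm:main} and~\ref{thm:hered}. Our
general reference is \cite{OT92}.

\section{Recollections and preliminaries}
\label{sec:recoll}

\subsection{Hyperplane Arrangements}

All arrangements are complex and central, and an $\ell$-arrangement is one in a
space of dimension $\ell$. For a subspace $Z$, the \emph{localization} $\CB_Z$
consists of the members of $\CB$ containing $Z$. The \emph{restriction} $\CB^Z$
consists of the traces on $Z$ of the other members. We often name a hyperplane by
a linear form defining it. For $H\in\CB$ put
\begin{equation}
\label{eq:d}
d_\CB(H):=|\CB|-|\CB^H|=1+\sum_{Y\in\CB^H}\bigl(|\CB_Y|-2\bigr).
\end{equation}
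Deleting $K\ne H$ from $\CB$ lowers this number by one if $H\cap K$ lies on a third
member of $\CB$, and leaves it unchanged otherwise.

\subsection{Free Arrangements}

An arrangement $\CB$ is \emph{free} if its module $D(\CB)$ of logarithmic
derivations is free. The degrees of a homogeneous basis then form the multiset
$\exp\CB$. We use the following facts from \cite[Ch.~4]{OT92}. The exponents have
sum $|\CB|$ and are the roots of the characteristic polynomial $\chi(\CB,t)$. If
$\CB\neq\varnothing$, the Euler derivation is part of a basis. Localizations of
free arrangements are free.

The largest exponent of a free subarrangement is at most that of a free
arrangement containing it, because the two modules are nested and have equal rank.
We also need Terao's theorem in the form \cite[Thms.~4.46, 4.51]{OT92}.

\begin{theorem}
\label{thm:adddel}
Let $H\in\CB$ and $\CB'=\CB\setminus\{H\}$.
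\begin{itemize}
\item[(i)] If $\CB$ and $\CB'$ are free, then $d_\CB(H)$ is an exponent of $\CB$,
and lowering it by one gives $\exp\CB'$.
\item[(ii)] Suppose that $\CB^H$ and one of $\CB$, $\CB'$ are free, and that the
exponents of the latter contain $\exp\CB^H$. Then both $\CB$ and $\CB'$ are free.
\end{itemize}
\end{theorem}

\subsection{Inductively Free Arrangements}

Empty arrangements are \emph{inductively free}. Recursively, $\CB$ is inductively
free if, for some $H\in\CB$, both $\CB'$ and $\CB^H$ are inductively free and
$\exp\CB^H\subseteq\exp\CB'$. Every arrangement in dimension at most two is
inductively free, and $n\ge1$ lines in $\BBC^2$ have exponents $\{1,n-1\}$.
Likewise, $n$ planes through a line in $\BBC^3$ form an inductively free
arrangement with exponents $\{1,0,n-1\}$.

\begin{definition}
A \emph{free deletion order} of $\CB$ is an enumeration $H_1,\dots,H_n$ of $\CB$
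such that $\CB\setminus\{H_1,\dots,H_i\}$ is free for $0\le i\le n$.
\end{definition}

This is a free filtration in the sense of \cite{AT16}, read downwards. Every
inductively free arrangement has a free deletion order, and such an order induces
one on each localization. By Theorem~\ref{thm:adddel}(i), a hyperplane can be
deleted only at a moment when its number $d$ is an exponent.

The next lemma is a form of \cite[Cor.~1.2]{Abe14}.

\begin{lemma}
\label{lem:add}
Let $\CB$ be an inductively free $3$-arrangement with exponents $\{1,p,q\}$, where
$p\le q$. Let $H\notin\CB$ be a plane on which $\CB$ cuts out $n\le q+1$ lines. Then
$\CB\cup\{H\}$ is inductively free.
\end{lemma}

\begin{proof}
It suffices to show that $n-1\in\{p,q\}$, so suppose $n\le q$. Write
$H=\ker\alpha$, and take a basis $\theta_E,\theta_1,\theta_2$ of $D(\CB)$ of degrees
$1,p,q$, with $\theta_E$ the Euler derivation. By \cite[Prop.~4.41]{OT92} there is a
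homogeneous polynomial $g$ of degree $|\CB|-n>p$ with
$\theta_1(\alpha)\in(\alpha,g)$. Hence $\alpha$ divides $\theta_1(\alpha)$. By
Saito's criterion, $\theta_E,\theta_1,\alpha\theta_2$ is a basis of
$D(\CB\cup\{H\})$. Theorem~\ref{thm:adddel}(i) now gives $|\CB|+1-n=q+1$, that is,
$n-1=p$.
\end{proof}

\begin{proposition}
\label{prop:greedy}
Let $\CA$ be a free $3$-arrangement with exponents $\{1,a,b\}$, where $1\le a\le b$.
Let $\CB\subseteq\CA$ be inductively free with largest exponent $q$, and $|\CB|\ge2$.
Each of the following conditions implies that $\CA$ is inductively free:
\begin{itemize}
\item[(i)] $q\ge a-1$;
\item[(ii)] the set $\CB^+:=\CB\cup\{H\in\CA : |\CA^H|\le q+1\}$ has at least $2a-2$
members.
\end{itemize}
\end{proposition}

\begin{proof}
(i). Enlarge $\CB$ to a maximal inductively free subarrangement of $\CA$. Its
exponents, again written $\{1,p,q\}$ with $p\le q$, satisfy $a-1\le q\le b$. Suppose
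that $m=|\CA\setminus\CB|$ is positive. By Lemma~\ref{lem:add}, $\CB$ cuts out at
least $q+2$ lines on each of the $m$ missing planes. By deletion and restriction,
adding a plane on which $n$ lines are cut out adds $n-1-t$ to $\chi/(t-1)$. So for
all real $t$,
\[
(t-a)(t-b)\ \ge\ (t-p)(t-q)+m(q+1-t).
\]
The right side is positive at $t=q$ and at $t=q+1$. But one of these two numbers
lies in $[a,b]$, where the left side is not positive. Hence $\CB=\CA$.

(ii). Add the planes of $\CB^+\setminus\CB$ one at a time. The largest exponent
never decreases, so Lemma~\ref{lem:add} applies at each step. Thus $\CB^+$ is
inductively free. Its largest exponent is an integer at least
$(|\CB^+|-1)/2\ge a-\frac32$, so (i) applies.
\end{proof}

We write $\mu_r$ for the group of $r$-th roots of unity, and $\omega=e^{2\pi i/3}$.

\begin{example}
\label{ex:hessian}
The Hessian arrangement $\CH=\CA(G_{25})$ consists of $x$, $y$, $z$ and
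$x+\zeta y+\eta z$ with $\zeta,\eta\in\mu_3$. It is free with exponents $\{1,4,7\}$.
The plane $x=0$ carries five lines, so $\CH':=\CH\setminus\{\ker x\}$ is free with
exponents $\{1,4,6\}$. Both contain the four planes $z$ and $x+y+\eta z$, which
share a line. By Proposition~\ref{prop:greedy}(i) with $q=3$, both are inductively
free.
\end{example}

\subsection{Reflection Arrangements}
\label{ssec:refl}

The \emph{type} of $X\in L(\CA(W))$ is the type $T$ of its pointwise stabilizer
$W_X$, and we write $(W,T)$ for $\CA(W)^X$. All these restrictions are free
\cite{OT92,HR13}. We take the following data from the tables of Orlik and Solomon
\cite{OS82}, \cite[App.~C]{OT92}.

In the six exceptional groups of Theorem~\ref{thm:known}, the flats $X\ne V$ of
dimension at least three form one orbit for each of the following pairs. In
dimension three they are listed in Table~\ref{tab:exp}. In higher dimension they are
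\begin{equation}
\label{eq:high}
(G_{33},A_1),\quad (G_{34},A_1),\quad (G_{34},A_1^2),\quad (G_{34},A_2),
\end{equation}
and the last of these has exponents $\{1,13,16,19\}$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll@{\qquad\qquad}ll}\hline
$(G_{29},A_1)$ & $1,9,11$ & $(G_{34},A_1^3)$ & $1,13,19$\\
$(G_{31},A_1)$ & $1,13,17$ & $(G_{34},A_1A_2)$ & $1,13,16$\\
$(G_{33},A_1^2)$ & $1,7,9$ & $(G_{34},A_3)$ & $1,11,13$\\
$(G_{33},A_2)$ & $1,6,7$ & $(G_{34},G(3,3,3))$ & $1,7,13$\\ \hline
\end{tabular}
\medskip
\caption{The three-dimensional restrictions and their exponents}
\label{tab:exp}
\end{table}

The two-dimensional restrictions $(G_{29},A_2)$, $(G_{31},A_2)$ and
$(G_{33},A_1^3)$ have $8$, $12$ and $8$ lines respectively. Of the $25$ planes of
$(G_{34},A_3)$, six have type $A_1A_3$. The other $19$ have type $A_4$, $D_4$ or
$G(3,3,4)$, and carry $10$, $8$ or $8$ lines respectively.

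We use the standard equations \cite[Ch.~7]{LT09}. In $\BBC^4$, the arrangement
$\CA(G_{29})$ consists of $\CA(G(4,4,4))$ and the forms $\sum\alpha_jx_j$ with
$\alpha_j\in\mu_4$ and $\prod\alpha_j=1$. To get $\CA(G_{31})$, add the coordinate
hyperplanes and the forms with $\prod\alpha_j=-1$. In $\BBC^6$,
\[
\CA(G_{34}):\qquad x_i-\zeta x_j,\qquad
\textstyle\sum_{j=1}^6\zeta_jx_j\quad(\zeta,\zeta_j\in\mu_3,\ \prod\zeta_j=1).
\]
The vectors $(1,1,1,1,1,1)$ and $(0,0,0,0,1,-1)$ each lie on $45$ of these
hyperplanes, and their stabilizers have type $G_{33}$. From the second vector we
obtain, with $w=x_5+x_6$ and $i,j\le4$,
\[
\CA(G_{33}):\qquad x_i-\zeta x_j,\qquad
\textstyle w+\sum_{j=1}^4\zeta_jx_j\quad(\zeta,\zeta_j\in\mu_3,\ \prod\zeta_j=1).
\]
Restricting $\CA(G_{34})$ to $x_5=x_6=0$ gives, with $i,j\le4$,
\begin{equation}
\label{eq:R}
\CR:=(G_{34},A_2):\qquad x_i,\qquad x_i-\zeta x_j,\qquad
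\textstyle\sum_{j=1}^4\zeta_jx_j\quad(\zeta,\zeta_j\in\mu_3).
\end{equation}

\section{The intermediate arrangements $\CA^k_\ell(r)$}
\label{sec:akl}

For $r\ge2$ and $0\le k\le\ell$, the arrangement $\CA^k_\ell(r)$ in $\BBC^\ell$
consists of $x_1,\dots,x_k$ and all $x_i-\zeta x_j$ with $i\ne j$ and
$\zeta\in\mu_r$. Thus $\CA^0_\ell(r)=\CA(G(r,r,\ell))$. We recall two facts from
\cite[Props.~6.82, 6.85]{OT92}.

\begin{proposition}
\label{prop:akl}
\begin{itemize}
\item[(i)] For $\ell\ge2$, the arrangement $\CA^k_\ell(r)$ is free with exponents
$\{1,r+1,\dots,(\ell-2)r+1,(\ell-1)r-\ell+k+1\}$.
\item[(ii)] The restriction of $\CA^k_\ell(r)$ to any of its hyperplanes is
isomorphic to some $\CA^{k'}_{\ell-1}(r)$ with $k'\ge k-1$.
\end{itemize}
\end{proposition}

\begin{lemma}
\label{lem:grr3}
For $r\ge3$, the arrangement $\CA^0_3(r)$ has no free deletion order.
\end{lemma}

\begin{proof}
Each of the $3r$ planes carries $r+1$ lines, so it has $d=2r-1$. This is not among
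the exponents $1$, $r+1$, $2r-2$.
\end{proof}

The next lemma is the main tool for the exceptional groups.

\begin{lemma}
\label{lem:seven}
In a free deletion order of $\CA^1_3(3)$, the plane $x_1$ is not the first of the
seven planes $x_1$, $x_1-\zeta x_2$, $x_1-\zeta x_3$ $(\zeta\in\mu_3)$ to be deleted.
\end{lemma}

\begin{proof}
Suppose it is. Then it has $d=1+2+2=5$ at the moment of its deletion. The initial
exponents are $\{1,4,5\}$, and each of the other three planes $x_2-\zeta x_3$
initially has $d=5$. If the order began with one of these, the exponents would drop
to $\{1,4,4\}$, and $5$ would never be an exponent again. So the order begins with
$x_1$. This leaves $\CA^0_3(3)$, contrary to Lemma~\ref{lem:grr3}.
\end{proof}

\begin{theorem}
\label{thm:akl}
For $r\ge3$, the arrangement $\CA^k_\ell(r)$ is inductively free if and only if
$k\ge\ell-2$.
\end{theorem}

\begin{proof}
We may assume $\ell\ge3$. If $k\le\ell-3$, the localization at
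$x_{\ell-2}=x_{\ell-1}=x_\ell=0$ is $\CA^0_3(r)$ up to an empty factor, and
Lemma~\ref{lem:grr3} applies.

For the converse we use the usual argument for supersolvable arrangements
\cite{JT84}. Sort the forms of an arrangement into blocks $\CB_1,\dots,\CB_\ell$
according to the last variable they involve. Suppose that any two members of a
block meet inside a member of an earlier block. Then the arrangement is inductively
free with exponents $|\CB_1|,\dots,|\CB_\ell|$. Indeed, when the members of
$\CB_\ell$ are added one at a time, each restriction is a copy of
$\CB_1\cup\dots\cup\CB_{\ell-1}$ in $\BBC^{\ell-1}$, and induction on $\ell$ applies.

The block condition holds for $\CA^k_\ell(r)$ when $k\ge\ell-1$. For $k=\ell-2$ it
holds once we omit the hyperplanes $x_\ell-\zeta x_{\ell-1}$ with $\zeta\ne1$, and
the block sizes are then
\[
1,\ r+1,\ \dots,\ (\ell-3)r+1,\quad(\ell-2)r,\quad(\ell-2)r+1 .
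\]
Now put the omitted hyperplanes back one at a time. Each restriction is
$\CA^{\ell-1}_{\ell-1}(r)$, which is inductively free and whose exponents are the
listed numbers other than $(\ell-2)r$. So each step preserves inductive freeness
and raises only the remaining exponent.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:hered}}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

If $\CA$ is inductively free, then so is $\CA^X$, by Theorem~\ref{thm:known}.
Otherwise $W$ is one of the groups listed in that theorem. If $W=G(r,r,\ell)$ with
$r,\ell\ge3$, then $\CA^X$ is some $\CA^k_p(r)$ by Proposition~\ref{prop:akl}(ii),
and Theorem~\ref{thm:akl} gives the result. For the six exceptional groups, the
cases $X=V$ and $\dim X\le2$ are clear. It remains to show that the arrangements of
Table~\ref{tab:exp} are inductively free and that those in \eqref{eq:high} are not.
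This is done in the next three lemmas, where $\zeta$ and $\eta$ range over $\mu_3$.

\begin{lemma}
\label{lem:three}
The eight arrangements in Table~\ref{tab:exp} are inductively free.
\end{lemma}

\begin{proof}
In each case we exhibit a subarrangement $\CB$ as in Proposition~\ref{prop:greedy}.

\emph{$(G_{29},A_1)$ and $(G_{31},A_1)$.} Restrict to $x_3=x_4$. For
$\epsilon=\pm1$, let $\CP_\epsilon$ consist of the four planes
\[
x_1+\alpha x_2+(1+i)\beta x_3\qquad(\alpha,\beta\in\mu_4,\ i\alpha\beta^2=\epsilon).
\]
Each is the trace of exactly two hyperplanes of $\CA(G_{31})$, with coefficients
$(1,\alpha,\beta,i\beta)$ and $(1,\alpha,i\beta,\beta)$, and so has type $A_2$.
These two hyperplanes lie in $\CA(G_{29})$ if and only if $\epsilon=1$.

For $G_{29}$, let $\CB\cong\CA^1_3(4)$ be the trace of $\CA(G(4,4,4))$. It is
inductively free by Theorem~\ref{thm:akl}, with $13$ planes and $q=7$. The planes of
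$\CP_1$ carry $8$ lines, so $|\CB^+|\ge17\ge2\cdot9-2$.

For $G_{31}$, take $\CB=(G_{29},A_1)$, with $21$ planes and $q=11$. The planes of
$\CP_{-1}$ carry $12$ lines, so $|\CB^+|\ge25\ge2\cdot13-2$.

\emph{$(G_{33},A_2)$ and $(G_{34},G(3,3,3))$.} The first is the restriction of
$\CA(G_{33})$ to $x_3=x_4=0$, namely
\begin{equation}
\label{eq:g33a2}
x_1,\qquad x_2,\qquad x_1-\zeta x_2,\qquad w+\zeta x_1+\eta x_2 .
\end{equation}
It contains a copy of $\CH'$, for which $q=6\ge6-1$. The second is the restriction
of $\CR$ to $x_4=0$. It contains $\CH$, for which $q=7\ge7-1$.

\emph{$(G_{33},A_1^2)$.} Put $x_1=x_2=x$ and $x_3=x_4=y$. The planes are
\[
x,\qquad y,\qquad x-\zeta y,\qquad w+\lambda\zeta x+\nu\zeta^{-1}y
\quad(\lambda,\nu\in\{2,-1\}).
\]
The three planes with $\lambda=\nu=2$ have type $A_1^3$, so they carry $8$ lines
each. Any two of them meet on one of the planes $x-\zeta y$, so this count persists
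as we delete them in turn. Next delete $x$ and then $y$, each of which carries $7$
lines at that moment. By Theorem~\ref{thm:adddel}, the twelve remaining planes form
a free arrangement $\CB$ with exponents $\{1,5,6\}$. Five of them contain the vector
$(x,y,w)=(1,1,-1)$, namely
\[
x-y,\quad w+2x-y,\quad w-x+2y,\quad w-\omega x-\omega^2y,\quad w-\omega^2x-\omega y .
\]
So $\CB$ is inductively free by Proposition~\ref{prop:greedy}(i), and it has
$q=6\ge7-1$.

\emph{$(G_{34},A_3)$.} Take $X=\{x_1=x_2=\omega x_3=\omega x_4\}$ and
$v=(1,\dots,1)$. Since $X\oplus\BBC v=\{x_1=x_2,\ x_3=x_4\}$, the hyperplanes
containing $v$ cut out on $X$ a copy $\CB$ of $(G_{33},A_1^2)$, with $q=9$. The set
$\CB^+$ contains the $19$ planes with at most $10$ lines. It also contains the trace
of $x_5-x_6$, which lies in $\CB$ and has type $A_1A_3$. Hence
$|\CB^+|\ge20=2\cdot11-2$.

\emph{$(G_{34},A_1^3)$.} Put $x_1=x_2=x$, $x_3=x_4=y$, $x_5=x_6=z$, and let
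$u_j=x+\omega^jy+\omega^{2j}z$ for $j=0,1,2$. The form $u_j+\zeta u_k$ is the trace
of the hyperplane of $\CA(G_{34})$ with coefficients
\[
(1,\ \zeta,\ \omega^j,\ \zeta\omega^k,\ \omega^{2j},\ \zeta\omega^{2k}).
\]
This includes the case $j=k$, which gives $u_j$. For $j\ne k$, the form
$u_j-\zeta u_k$ is proportional to one of $x-\eta y$, $x-\eta z$, $y-\eta z$. So in
the coordinates $u_0,u_1,u_2$ the restriction contains $\CB=\CA^3_3(6)$, for which
$q=13\ge13-1$.

\emph{$(G_{34},A_1A_2)$.} In $\CR$ put $x_1=x$, $x_2=y$ and $x_3=x_4=-z$. The
restriction contains $\CH$ and the planes
\[
N_\eta:\ x+\eta z,\qquad\qquad M_{\zeta,\eta}:\ x+\zeta y-2\eta z .
\]
We label the lines in these planes by the ratio $y/z$. On $N_1$, the arrangement
$\CH$ cuts out the eight lines $0$, $\infty$, $(1-\omega^{\pm1})\zeta$, and the
other $N_\eta$ give $\infty$. On $M_{1,1}$ the lines are as follows:
\[
\renewcommand{\arraystretch}{1.2}
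\begin{array}{lll}
\text{cut by}&y/z&\text{values}\\ \hline
x,\ y,\ z&&2,\ 0,\ \infty\\
x+\zeta y+\eta z&(2+\eta)/(1-\zeta)&\infty,\ 1,\ -\omega^{\pm1},\ 1-\omega^{\pm1}\\
N_\eta&2+\eta&3\text{ if }\eta=1,\text{ otherwise }1-\omega^{\pm1}\\
M_{\zeta,\eta}&2(1-\eta)/(1-\zeta)\quad&-2\eta\text{ if }\zeta=\eta^2\ne1,
\text{ otherwise }2,\ 0\text{ or }\infty
\end{array}
\]
Multiplying $y$ and $z$ by cube roots of unity transports this to the other planes.
Thus $\CH$ cuts out eight lines on $M_{\zeta,\eta}$. The planes $N$ and $M$ add
exactly three more: one from $N_\eta$, and one from each of the two triples
$\{M_{\zeta',\eta'}:\zeta'\in\mu_3\}$ with $\eta'\ne\eta$.

Now start from $\CH$, with exponents $\{1,4,7\}$, and add planes in four groups:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc}
\text{planes added}&N_\omega,\ N_{\omega^2}&\text{all }M_{\zeta,1}
&\text{all }M_{\zeta,\omega}&\text{all }M_{\zeta,\omega^2}\\ \hline
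\text{lines on each}&8&8&10&11\\
\text{resulting exponents}&1,6,7&1,7,9&1,9,10&1,10,12
\end{array}
\]
The result is an inductively free subarrangement with $q=12\ge13-1$.
\end{proof}

\begin{lemma}
\label{lem:local}
None of $(G_{33},A_1)$, $(G_{34},A_1)$, $(G_{34},A_1^2)$ has a free deletion order.
\end{lemma}

\begin{proof}
In the first two cases let $X=\{x_1=x_2\}$ and $T=A_2$. In the third let
$X=\{x_1=x_2,\ x_5=x_6\}$ and $T=A_1A_2$. Let $\CP$ be the set of members of $\CA^X$
of type $T$.

The flats of type $T$ form one $W$-orbit. Each such flat $Y$ lies in three flats of
the same type as $X$, and $W_Y$ permutes these transitively. Hence the setwise
stabilizer of $X$ is transitive on $\CP$. Given a free deletion order, we may
therefore assume that the first member of $\CP$ to be deleted is $X\cap\{x_2=0\}$.

Localize $\CA^X$ at $X\cap\{x_1=\dots=x_4=0\}$. Up to an empty factor, this gives
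$\CA^1_3(3)$ in the coordinates $x_2,x_3,x_4$. Its seven hyperplanes $x_2$,
$x_2-\zeta x_3$, $x_2-\zeta x_4$ all lie in $\CP$, so $x_2$ is the first of them to
be deleted. This contradicts Lemma~\ref{lem:seven}.
\end{proof}

\begin{lemma}
\label{lem:R}
The arrangement $\CR=(G_{34},A_2)$ has no free deletion order.
\end{lemma}

\begin{proof}
Write the hyperplanes in \eqref{eq:R} as
\[
C_i:\ x_i,\qquad H^a_{ij}:\ x_i-\omega^ax_j,\qquad
E_h:\ \textstyle\sum_j\omega^{h_j}x_j,
\]
where $a\in\BBF_3$ and $h\in\BBF_3^4$ is taken modulo constant vectors. Call the $18$
hyperplanes $H^a_{ij}=H^{-a}_{ji}$ \emph{edges}. Modulo constants, every nonzero $h$
has the form $\pm e_i$, $e_i+e_j$ or $e_i-e_j$, where $e_1,\dots,e_4$ is the
standard basis. Hence the localizations of rank two with more than two members are:
\begin{itemize}
\item[(a)] $\{C_i,\ C_j,\ H^0_{ij},\ H^1_{ij},\ H^2_{ij}\}$;
\item[(b)] the $36$ \emph{triangles} $\{H^a_{ij},\ H^b_{jk},\ H^{a+b}_{ik}\}$;
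\item[(c)] $\{C_i,\ E_h,\ E_{h+e_i},\ E_{h-e_i}\}$;
\item[(d)] $\{E_h,\ E_{h+e_i+e_j},\ E_{h-e_i-e_j}\}$;
\item[(e)] $\{E_h,\ E_{h+e_i-e_j},\ H^a_{ij}\}$ with $a=h_j-h_i-1$.
\end{itemize}
Each $C_i$ lies in nine sets (c), and each edge lies in nine sets (e). Each $E_h$
lies in four sets (c), three sets (d) and twelve sets (e). The edges in these
twelve sets are the $H^a_{ij}$ with $a\ne h_j-h_i$.

For a set $\Gamma$ of edges, let $\CR(\Gamma)$ consist of $\Gamma$ and all $C_i$ and
$E_h$. Call two edges \emph{parallel} if they lie in the same set (a). By
\eqref{eq:d}, in $\CR(\Gamma)$ we have
\begin{equation}
\label{eq:dR}
d(C_i)\ge19,\qquad d(H)=11+\pi(H)+\tau(H)\ \ (H\in\Gamma),\qquad d(E_h)=12+\kappa(h).
\end{equation}
Here $\pi(H)$ counts the other edges of $\Gamma$ parallel to $H$, $\tau(H)$ counts
the triangles of $\Gamma$ containing $H$, and $\kappa(h)$ counts the
$H^a_{ij}\in\Gamma$ with $a\ne h_j-h_i$.

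Suppose that a free deletion order exists, and let $\Gamma$ denote the set of edges
present at any given moment. In $\CR$ itself $d(C_i)=28$ and $d(E_h)=24$, while the
exponents are $\{1,13,16,19\}$. So the order begins with an edge, which has $d=19$,
and afterwards all exponents are at most $18$. By \eqref{eq:dR}, the first non-edge
to be deleted is some $E_h$. Diagonal matrices with entries in $\mu_3$ preserve
$\CR$, so we may assume that it is $E_0$.

\emph{Step 1. When $E_0$ is deleted, all edges of $\Gamma$ have the form $H^0_{ij}$.}
By symmetry it suffices to treat $\{i,j\}=\{3,4\}$. The localization of $\CR$ at the
line through $(1,-1,0,0)$ consists of $C_3$, $C_4$, the three $H^a_{34}$, and the
$E_h$ with $h_1=h_2$. This is a copy of \eqref{eq:g33a2}, with nonzero exponents
$\{1,6,7\}$.

We compute inside this localization. When $m$ of its three edges are left, each of
them has $d=m+4$. So the nonzero exponents at that moment are $\{1,6,m+4\}$. On the
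other hand $d(E_0)=6+m'$, where $m'$ counts the edges $H^{\pm1}_{34}$ that are left.
If $m'>0$, then $d(E_0)$ is an exponent only for $m=3$ and $m'=1$. But $m=3$ forces
$m'=2$. Hence $m'=0$.

From now on we regard $\Gamma$ as a simple graph on $\{1,2,3,4\}$, and we let $t$ be
its number of triangles.

\emph{Step 2. When the second non-edge is deleted, $\Gamma$ is a triangle and all
exponents are at most $11$.} If the current exponents are $\{1,b_1,b_2,b_3\}$, put
\[
f=\sum_{i=1}^3\tfrac12(b_i-10)(b_i-11).
\]
Every summand is nonnegative, and deleting a hyperplane with $d>1$ lowers $f$ by
$d-11$. Until $E_0$ is deleted, $f$ equals the number of parallel pairs plus the
number of triangles in $\Gamma$. Indeed, both quantities start at
$3+15+36=18+36$, and by \eqref{eq:dR} both drop by $\pi(H)+\tau(H)$ when $H$ is
deleted.

By Step~1, we have $f=t$ and $d(E_0)=12$ just before $E_0$ is deleted. So $f=t-1$
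just afterwards. The remaining edges share no set (e) with $E_0$, so they still have
$d=11+\tau$. Thus $f=t-1$ holds until the second non-edge is deleted.

Consider the moment before that deletion. As $f\ge0$, we have $t\in\{1,2,4\}$, and
the exponents are at most $11$, $12$, $13$ respectively. Since $d(C_i)\ge18$, the
hyperplane to be deleted is some $E_h$ with $h$ nonconstant, and it has
$d\ge11+\kappa(h)$. Here $\kappa(h)$ is the number of edges $ij$ of $\Gamma$ with
$h_i\ne h_j$. If $t=4$, then $\Gamma$ is complete and $\kappa(h)\ge3$. If $t=2$, then
$\Gamma$ lacks just one edge and $\kappa(h)\ge2$. In both cases $d$ exceeds every
exponent. Therefore $t=1$ and $\kappa(h)=0$. So $\Gamma$ is disconnected, and it
consists of a single triangle, say on $\{1,2,3\}$.

\emph{Step 3. The order cannot be completed.} For this triangle $\Gamma$ put
\[
\CS=\CR(\Gamma)\setminus\{E_0,E_{e_4},E_{-e_4}\}.
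\]
At the moment considered in Step~2, all of $\CS$ is still present. We claim that
$d_\CS(H)\ge12$ for every $H\in\CS$.

For $C_i$ we have $d_\CS\ge19-3$. The three edges share no set (e) with an omitted
hyperplane, so they have $d_\CS=12$. If $E_h\in\CS$, then $h$ is nonconstant on
$\{1,2,3\}$, so $\kappa(h)\ge2$ and $d(E_h)\ge14$ in $\CR(\Gamma)$. For some
$s\in\BBF_3$ the vector $h-se_4$ takes all three values. Then $E_h$ and $E_{se_4}$
lie in a common set (e), whose edge is not in $\Gamma$. So omitting $E_{se_4}$ does
not affect $d(E_h)$, and the other two omissions lower it by at most two. This
proves the claim.

Consequently, the first member of $\CS$ to be deleted has $d\ge12$ at that moment,
whereas all exponents are at most $11$. This contradicts
Theorem~\ref{thm:adddel}(i).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:hered}}

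Restrictions of a product are products of restrictions, and a product is
inductively free exactly when its factors are \cite[Prop.~2.10]{HR15}. So we may
assume that $W$ is irreducible. By Theorem~\ref{thm:main} and induction, it suffices
to see that each of the conditions (i)--(iii) passes from $X$ to every
$Y\in\CA^X$. This is clear for (i) and (iii). For (ii) it follows from
Proposition~\ref{prop:akl}(ii), since $k\ge p-2$ gives $k'\ge(p-1)-2$. \qed

\end{document}
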